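\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}

\title{Online Discrepancy Minimization with Optimal Covariance and Near-Optimal Gaussian Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that vectors of Euclidean length at most one can be signed online, against an oblivious adversary, so that each prefix sum is dominated in convex order by $1.361$ times a standard Gaussian. The best previous factor was $3$, and no factor below $1.253$ is possible. In particular the subgaussian constant $10$ of Kulkarni, Reis and Rothvoss, lowered to $4.9$ by Aden-Ali, becomes $2.23$. For second moments we obtain the exact answer: another online algorithm keeps the covariance of each prefix sum below the identity, as the Gram--Schmidt walk does offline for the final sum. Finally, the Gaussian can be replaced by any centered density of small curvature. We use this to show that the optimal online prefix discrepancy of $T \ge n$ vectors in $[-1,1]^n$ is $\Theta(\sqrt n + \sqrt{\log n \log T})$.
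\end{abstract}

\section{Introduction}

In \emph{online vector balancing}, a game introduced by Spencer~\cite{Spe77}, a player is shown vectors $v_1,v_2,\ldots \in \R^n$ and has to attach a sign $x_t \in \{-1,1\}$ to $v_t$ before seeing $v_{t+1}$. She would like the prefix sums
\[
S_t := x_1v_1 + \dots + x_tv_t
\]
to stay small. An adversary who observes the signs can force $\|S_t\|_2 = \sqrt t$ with unit vectors in the plane. We therefore assume throughout that the adversary is \emph{oblivious}: the sequence is fixed in advance, and the player may use randomness.

Call a random vector $X$ \emph{$c$-subgaussian} if $\E[\exp(\langle X,w\rangle^2/c^2)] \le 2$ for all unit vectors $w$. For $\|v_t\|_2 \le 1$ and $T$ rounds, Alweiss, Liu and Sawhney~\cite{ALS21} achieved $c = O(\sqrt{\log(nT)})$ with high probability. Kulkarni, Reis and Rothvoss~\cite{KRR24} removed the dependence on $n$ and $T$ and obtained $c = 10$ with an inefficient algorithm. Building on a walk of Liu, Sah and Sawhney~\cite{LSS22}, Aden-Ali~\cite{AA26} then gave a linear time algorithm for which $S_t$ is a sum of three coupled standard Gaussians.

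These guarantees are conveniently compared in the \emph{convex order}: we write $X \cx Y$ if $\E[f(X)] \le \E[f(Y)]$ for every convex function $f$. Let $G \sim N(\mathbf 0,I_n)$ and $g \sim N(0,1)$. By Jensen's inequality, Aden-Ali's theorem gives $S_t \cx 3G$, and hence $c = \sqrt{24} < 4.9$. To our knowledge these are the best constants known for the online problem. Offline one can do much better, since the Gram--Schmidt walk~\cite{BDGL18} produces a final sum with covariance at most $I_n$~\cite{HSSZ24}. We ask how much is really lost by having to decide online.

\subsection{Our contributions}

Let $\sigma_* = 1.3601\ldots$ be the positive solution of
\begin{equation}\label{eq:sigma}
\E\big[\min\{|\sigma_* g|,2\}\big] = 1 .
\end{equation}
Our first result is the following.

\begin{theorem}\label{thm:main}
There is an online algorithm such that for every sequence $v_1,v_2,\ldots \in \R^n$ with $\|v_i\|_2 \le 1$ fixed in advance, $S_t \cx \sigma_* G$ for all $t$. In particular every prefix sum is $2.23$-subgaussian.
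\end{theorem}

\begin{corollary}\label{cor:disc}
For the algorithm of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(a)] $\E[\|S_t\|] \le \sigma_* \E[\|G\|]$ for every norm $\|\cdot\|$ and every $t$;
\item[(b)] for $\delta \in (0,\frac12]$, with probability at least $1-\delta$,
\[
\max_{t \le T}\|S_t\|_\infty \le \sqrt{3.71 \ln\big(2T\min(n,T)/\delta\big)} .
\]
\end{enumerate}
\end{corollary}

The corresponding bound in~\cite{AA26} has $18$ in place of $3.71$. For second moments we show that nothing at all is lost by deciding online.

\begin{theorem}\label{thm:cov}
There is an online algorithm such that for every sequence $v_1,v_2,\ldots \in \R^n$ with $\|v_i\|_2 \le 1$ fixed in advance, $\E[S_tS_t^\top] \preceq I_n$ for all $t$.
\end{theorem}

A single unit vector shows that $I_n$ cannot be replaced by a smaller multiple. As a consequence, the covariance guarantee of the experimental design of Harshaw, S\"avje, Spielman and Zhang~\cite{HSSZ24} remains available when the units arrive sequentially.

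\begin{corollary}\label{cor:design}
For $\alpha \in (0,1]$ and $T \in \mathbb N$ there is an online algorithm which, given the columns of $V \in \R^{n \times T}$, each of length at most one, outputs $x \in \{-1,1\}^T$ with $\E[x] = \mathbf 0$ and $\E[xx^\top] \preceq (\alpha I_T + (1-\alpha)V^\top V)^{-1}$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is not tied to Gaussians. Say that $U : \R^n \to \R$ has \emph{curvature at most $c$ along $v$} if $U(y+sv)+U(y-sv)-2U(y) \le cs^2$ for all $y \in \R^n$ and $s \in \R$.

\begin{theorem}\label{thm:density}
Let $\mathcal V \subseteq \R^n$, and let $X$ be a mean zero random vector with density $e^{-U}$, where $U$ has curvature at most $\frac1{11}$ along every $v \in \mathcal V$. There is an online algorithm such that for every sequence in $\mathcal V$ fixed in advance, $S_t \cx X$ for all $t$.
\end{theorem}

A suitable density settles the online Spencer problem for all horizons $T \ge n$.

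\begin{theorem}\label{thm:spencer}
\begin{enumerate}
\item[(a)] There is an online algorithm such that for every sequence in $[-1,1]^n$ fixed in advance, every $T$ and every $\delta \in (0,1)$, with probability at least $1-\delta$,
\[
\max_{t \le T}\|S_t\|_\infty \le 30\sqrt n + \sqrt{600\ln(en)\ln(2T/\delta)} .
\]
\item[(b)] For $T \ge n \ge 3$, an oblivious adversary with vectors in $[-1,1]^n$ can force every online algorithm to have $\max_{t \le T}\|S_t\|_\infty \gtrsim \sqrt n + \sqrt{\log n\log T}$ with probability at least $\frac12$.
\end{enumerate}
\end{theorem}

Thus discrepancy $O(\sqrt n)$ can be maintained exactly as long as $\log T \lesssim n/\log n$. Altschuler and Tikhomirov~\cite{AT26}, answering a question from~\cite{KRR24}, had achieved this for $\log T \lesssim n/\log^{2+\eta} n$ and any fixed $\eta > 0$.

Our last result shows how much room is left in Theorem~\ref{thm:main}.

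\begin{theorem}\label{thm:lb}
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:main} is false with $\sigma_*$ replaced by any $\sigma < \sqrt{\pi/2} = 1.253\ldots$, and false with $2.23$ replaced by any $c < \sqrt{8/3} = 1.632\ldots$
\item[(b)] For every $0<\sigma < \sigma_*$ there is a three-valued random variable $S \cx \sigma g$ such that no random sign $x$, however coupled with $S$, satisfies $S + x \cx \sigma g$.
\end{enumerate}
\end{theorem}

So $\sigma_*$ is within $9\%$ of the optimal factor, and it is exactly the smallest factor for which Gaussian domination can always be preserved for one more round. We do not determine the optimal subgaussian constant, which lies between $1.63$ and $2.23$. Theorems~\ref{thm:main} and~\ref{thm:cov} use different algorithms. Also, our results are existence statements for randomized online strategies, and we prove no running time bounds. Among efficient algorithms, the constants of~\cite{AA26} remain the best we know.

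\subsection{An Overview of our Techniques}

For Theorems~\ref{thm:main} and~\ref{thm:density} we follow the scheme that Lei~\cite{Lei26} used for online edge orientation. The player knows the law of $S_{t-1}$ and maintains $S_t \cx X$. By the minimax theorem she only has to handle one convex function $f$ at a time. For this it suffices to find a convex majorant of $\min\{f(y+v),f(y-v)\}$ whose mean under $X$ is at most that of $f$. Such a majorant comes from a functional version of Banaszczyk's transform~\cite{Ban98}, and the required inequality can be checked on each line parallel to $v$. Our contribution here is the sharp solution of this one-dimensional problem. We reduce it to a two-parameter family of tent functions and show that, for Gaussians, the centered symmetric tent is the worst one. This gives~\eqref{eq:sigma}.

The same scheme cannot give Theorem~\ref{thm:cov}. Domination allows $S_{t-1}$ to be zero most of the time and occasionally large, and then any sign pushes the variance above one. Instead we adopt the view of~\cite{KRR24} that an online algorithm is a random signing of the tree of all inputs. By duality it suffices to treat one quadratic cost $\sum_i S_i^\top A_i S_i$, summed over the nodes of the tree. We run the Gram--Schmidt walk in the geometry defined by the matrices $A_i$. There the vectors can be very long, so the usual analysis is of no use. The key point is to choose a pivot with no fractional edge above it. Then all projections in the walk commute with the restriction to the subtree of the pivot, and the total cost telescopes to $\sum_i \tr A_i$, however large the tree is.

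For Theorem~\ref{thm:spencer} we need a density that is concentrated near a cube and has small curvature \emph{everywhere}. A density supported on the cube has unbounded curvature near the boundary. We repair this by running the heat flow for an exponentially distributed time. The result satisfies $\Delta\mu \le 2n\mu$, and this bounds the curvature along all of $[-1,1]^n$.

\subsection{A Brief History of Convex Order in Discrepancy}

Banaszczyk~\cite{Ban98} proved that vectors of length at most $\frac15$ can be signed into any convex body of Gaussian measure at least $\frac12$. Bansal, Dadush, Garg and Lovett~\cite{BDGL18} made this algorithmic, up to constants, with the Gram--Schmidt walk, whose sharp analysis is due to Harshaw et al.~\cite{HSSZ24}. By a theorem of van Handel~\cite{vH25}, a centered subgaussian vector is dominated in convex order by a constant multiple of $G$, so the two notions differ only in the constants.

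After the proof of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL26}, Ercan~\cite{Erc26} constructed offline signings of bounded discrepancy whose sum is dominated by $N(\mathbf 0,6.5I_n)$. He also pointed out the barrier $\sqrt{\pi/2}$. The work closest to ours is that of Lei~\cite{Lei26}, who maintains domination by $N(\mathbf 0,50I_n)$ online for the vectors $e_i-e_j$ while obeying additional constraints on the signs. This corresponds to the factor $5$ for unit vectors. Compactly supported stationary densities were used for online balancing by Smirnov and Vershynin~\cite{SV26} and by Altschuler and Tikhomirov~\cite{AT26}, who also work with a curvature criterion.

\section{Preliminaries}

\subsection{Geometry}

We write $\|M\|_{\HS}^2 = \tr(M^\top M)$. If $\Pi$ and $\Pi'$ are the orthogonal projections onto a subspace and a smaller subspace, then $\Pi-\Pi'$ is an orthogonal projection and
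\begin{equation}\label{eq:pyth}
\|\Pi M\|_{\HS}^2 - \|\Pi' M\|_{\HS}^2 = \|(\Pi-\Pi')M\|_{\HS}^2 .
\end{equation}
We will also use the smoothness of $\ell_p$.

\begin{lemma}[\cite{BCL94}]\label{lem:lp}
For $p \ge 2$ and $y,v \in \R^n$ one has $\|y+v\|_p^2 + \|y-v\|_p^2 \le 2\|y\|_p^2 + 2(p-1)\|v\|_p^2$.
\end{lemma}

\subsection{Probability}

Every convex $f : \R^n \to \R$ is an increasing limit of Lipschitz convex functions. For integrable random vectors it therefore suffices to test $X \cx Y$ on the cone $\mathcal F$ of Lipschitz convex functions. We have $\E[\exp(\lambda g^2)] = (1-2\lambda)^{-1/2}$ for $\lambda < \frac12$, which equals $2$ at $\lambda = \frac38$. Hence $X \cx \sigma G$ implies that $X$ is $\sigma\sqrt{8/3}$-subgaussian.

Let $\varphi$ and $\Phi$ be the density and the distribution function of $g$. Then
\[
\E[\min\{|\sigma g|,2\}] = 2\sigma\big(\varphi(0)-\varphi(2/\sigma)\big) + 4\Phi(-2/\sigma).
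\]
This is increasing in $\sigma$, and equals $0.9999\ldots$ at $\sigma = 1.36$ and $1.0004\ldots$ at $\sigma = 1.361$. So $1.36 < \sigma_* < 1.361$. Let $\rho$ be the density of $\sigma_* g$. We need four numerical facts, each of which can be checked with a table of $\varphi$ and $\Phi$:
\begin{equation}\label{eq:num}
\begin{aligned}
\Pr[|\sigma_* g| \le 2] &\le 0.86, &\qquad \rho(2) &\le 0.1,\\
\E[(\sigma_* g - \tfrac34)_+] &\le 0.25, & \Pr[\sigma_* g \le -\tfrac{13}4] &\ge 0.008 .
\end{aligned}
\end{equation}
The four values are approximately $0.8585$, $0.0995$, $0.2481$ and $0.0084$.

\section{Banaszczyk's transform for convex functions}

For $f \in \mathcal F$ and $v \in \R^n$ define
\[
(f*v)(y) := \min_{|s| \le 2}\ \max\big\{f(y+(s-1)v),\ f(y+(s+1)v)\big\}.
\]
This is Banaszczyk's transform applied to each sublevel set of $f$. A variant appears in~\cite{Lei26}.

\begin{lemma}\label{lem:transform}
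One has $f*v \in \mathcal F$ and $\min\{f(y+v),f(y-v)\} \le (f*v)(y)$ for all $y$.
\end{lemma}
\begin{proof}
The maximum is jointly convex in $(y,s)$ and uniformly Lipschitz in $y$, so $f*v \in \mathcal F$. For $|s| \le 2$ the interval $[s-1,s+1]$ contains $1$ or $-1$, and a convex function on an interval is largest at an endpoint.
\end{proof}

Next we identify the inequalities that matter on a line. For $y \in \R$ let $\bar y$ be the point of $[-2,2]$ closest to $y$. For $\tau \in [-1,1]$ define the \emph{tent}
\[
\phi_\tau(y) := |\bar y - \tau| + \tau\bar y - 1 = \max\big\{(1+\tau)(\bar y-1),\ -(1-\tau)(\bar y+1)\big\}.
\]
We call an integrable real random variable $Y$ \emph{wide} if $\E[\phi_\tau(Y+m)] \ge 0$ for all $m \in \R$ and $\tau \in [-1,1]$. Adding an independent integrable random variable to a wide one keeps it wide.

\begin{lemma}\label{lem:line}
If $Y$ is wide, then $\E[(f*1)(Y)] \le \E[f(Y)]$ for every Lipschitz convex $f : \R \to \R$.
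\end{lemma}
\begin{proof}
The function $d(z) := f(z+1)-f(z-1)$ is continuous and nondecreasing. If it is always positive, then the choice $s=-1$ shows $f*1 \le f$. If it is always negative, then $s=1$ does the same. Otherwise, after translating $f$ and $Y$ and adding a constant to $f$, we may assume $f(-1)=f(1)=0$. Let $-a$ and $b$ be subgradients of $f$ at $-1$ and $1$, so that $a,b \ge 0$. We claim that
\begin{equation}\label{eq:tent}
f(y) - (f*1)(y) \ge \max\{b(\bar y-1),\ -a(\bar y+1)\} \quad \forall y \in \R.
\end{equation}
For $|y| \le 2$, the choice $s=-y$ gives $(f*1)(y) \le 0$, and~\eqref{eq:tent} follows from the two subgradient inequalities. For $y \ge 2$ we have $d(y-2) \ge 0$, so the choice $s=-2$ gives $(f*1)(y) \le f(y-1)$. Moreover $f(y)-f(y-1) \ge b$, which is the right side of~\eqref{eq:tent}. The case $y \le -2$ is symmetric.

The right side of~\eqref{eq:tent} is zero if $a=b=0$. Otherwise it equals $\frac{a+b}2\phi_\tau(y)$ with $\tau = \frac{b-a}{a+b}$. Taking expectations finishes the proof.
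\end{proof}

\section{Wide distributions}

The following is the sharp inequality behind Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:gauss}
For every $\sigma \ge \sigma_*$, the random variable $\sigma g$ is wide.
\end{proposition}
\begin{proof}
It suffices to treat $\sigma = \sigma_*$. Let $Y := m + \sigma g$. Since $\phi_{-\tau}(-y) = \phi_\tau(y)$, we may assume $m \ge 0$. Set $q = q(m) := \E[\bar Y]$. Then $q(0)=0$ and $q'(m) = \Pr[|Y| \le 2]$, so $q$ is increasing and concave on $[0,\infty)$. By~\eqref{eq:num} we have $q'(0) \le 0.86$ and $q(\frac54) \ge \frac54 - \E[(\sigma g-\frac34)_+] \ge 1$. Therefore
\begin{equation}\label{eq:q}
0.8m \le q(m) \le 0.86m \quad \text{for } 0 \le m \le \tfrac54 .
\end{equation}
From $|\bar y-\tau| = \bar y-\tau+2(\tau-\bar y)_+$ we also get
\begin{equation}\label{eq:put}
\E[\phi_\tau(Y)] = 2\E[(\tau-\bar Y)_+] - (1+\tau)(1-q).
\end{equation}

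\medskip\noindent\textbf{Case I: $m \ge \frac54$.} Here $q \ge 1$, so~\eqref{eq:put} is nonnegative.

\medskip\noindent\textbf{Case II: $m < \frac54$ and $m-\tau > 2$.} Then $0 \le 1+\tau < m-1$, and~\eqref{eq:q} gives
\[
(1+\tau)(1-q) \le (m-1)(1-0.8m) \le 0.0125 .
\]
On the other hand $\tau-\bar Y \ge 1$ when $Y \le -2$, so $2\E[(\tau-\bar Y)_+] \ge 0.016$ by~\eqref{eq:num}. Again~\eqref{eq:put} is nonnegative.

\medskip\noindent\textbf{Case III: $m < \frac54$ and $|m-\tau| \le 2$.} Define
\[
A(s) := \E[|s+\sigma g|] - \E[|\sigma g|] \quad\text{and}\quad B(m) := \E[(|m+\sigma g|-2)_+].
\]
We have $|\bar y-\tau| = |y-\tau|-(|y|-2)_+$, and~\eqref{eq:sigma} says that $\E[|\sigma g|]-B(0)=1$. Hence
\begin{equation}\label{eq:split}
\E[\phi_\tau(Y)] = A(m-\tau) + \tau q - \big(B(m)-B(0)\big).
\end{equation}
The function $A$ is even, with $A(0)=0$ and $A''=2\rho$. So $A(s)/s^2 = \int_0^1 2(1-r)\rho(rs)\,dr$ decreases in $|s|$. By symmetry of $g$ and~\eqref{eq:sigma},
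\[
A(2) = \E[\max\{2,|\sigma g|\}] - \E[|\sigma g|] = 2-\E[\min\{2,|\sigma g|\}] = 1 .
\]
Thus $A(s) \ge s^2/4$ for $|s| \le 2$. With $s = m-\tau$ and~\eqref{eq:q} we obtain
\[
A(m-\tau)+\tau q \ge \frac{s^2}4 - sq + mq \ge q(m-q) \ge 0.86 \cdot 0.14\, m^2 \ge 0.12\, m^2 .
\]
It remains to bound $B$. We have $B'(0)=0$. For $0 \le r \le \frac54$, using $\cosh z \le e^{z^2/2}$, $\rho(2) \le 0.1$ and $\frac2{\sigma^4}-\frac1{2\sigma^2} \le 0.32$,
\[
B''(r) = \rho(2-r)+\rho(2+r) = 2\rho(2)\,e^{-r^2/(2\sigma^2)}\cosh\frac{2r}{\sigma^2} \le 0.2\,e^{0.32r^2} \le 0.2+0.128\,r^2 .
\]
The last step uses $e^z \le 1+2z$ on $[0,1]$. Integrating twice gives
\[
B(m)-B(0) \le 0.1\,m^2+\tfrac{0.128}{12}\,m^4 \le 0.117\,m^2 .
\]
So~\eqref{eq:split} is nonnegative.
\end{proof}

If the constant is not important, a much simpler criterion is available.

\begin{lemma}\label{lem:flat}
Let $Y$ be integrable with density $e^{-u}$, where $u : \R \to \R$ has curvature at most $\frac1{11}$ along $1$. Then $Y$ is wide.
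\end{lemma}
\begin{proof}
By the AM--GM inequality, $e^{-u(y+s)}+e^{-u(y-s)} \ge 2e^{-u(y)}e^{-s^2/22}$. Integrating over $s \in \R$ gives $e^{-u(y)} \le (22\pi)^{-1/2} \le \frac18$. So for every $m$ we have $\Pr[|Y+m| \ge 2] \ge \frac12$ and $\Pr[|Y+m|<1] \le \frac14$. Now $\phi_\tau(y) \ge 1-|\tau|$ for $|y| \ge 2$, and $\phi_\tau(y) \ge 0$ for $|y| \ge 1$. Everywhere, $\phi_\tau \ge -(1-\tau^2) \ge -2(1-|\tau|)$. The claim follows.
\end{proof}

\section{Existence of an online algorithm}

Let $X \in \R^n$ be integrable and $v \ne \mathbf 0$. Write $X = X^\perp + Yv$ with $X^\perp \perp v$. We say that $X$ is \emph{wide along $v$} if the conditional law of $Y$ given $X^\perp$ is almost surely wide. The minimax argument in the next proof is the one in~\cite{Lei26}.

\begin{proposition}\label{prop:step}
Let $X$ be wide along $v$, and let $S \cx X$ take values in a finite set $\Omega$. There is a function $p : \Omega \to [0,1]$ such that a sign $x$ with $\Pr[x=1 \mid S] = p(S)$ satisfies $S+xv \cx X$.
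\end{proposition}
\begin{proof}
For $f \in \mathcal F$ and $p \in [0,1]^\Omega$ let
\[
L_f(p) := \E\big[p(S)f(S+v)+(1-p(S))f(S-v)\big] - \E[f(X)],
\]
which is affine in $p$ and linear in $f$. Lemma~\ref{lem:transform} and $S \cx X$ give
\[
\min_p L_f(p) \le \E[(f*v)(S)] - \E[f(X)] \le \E[(f*v)(X)] - \E[f(X)] .
\]
The right side is at most $0$, by Lemma~\ref{lem:line} applied conditionally on $X^\perp$ to the function $y \mapsto f(X^\perp+yv)$. For $f_1,\ldots,f_k \in \mathcal F$, the minimax theorem now gives
\[
\min_p \max_{j \le k} L_{f_j}(p) = \max_{f \in \mathrm{conv}\{f_1,\ldots,f_k\}} \min_p L_f(p) \le 0 .
\]
So the compact sets $\{p \in [0,1]^\Omega : L_f(p) \le 0\}$, $f \in \mathcal F$, have the finite intersection property. Any point of their intersection works.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:density}]
Zero vectors may be signed arbitrarily. For Theorem~\ref{thm:main} take $X := \sigma_* G$. If $0 < \|v\|_2 \le 1$, then $Y \sim N(0,\sigma_*^2/\|v\|_2^2)$ is independent of $X^\perp$, so $X$ is wide along $v$ by Proposition~\ref{prop:gauss}. In Theorem~\ref{thm:density}, the conditional density of $Y$ is proportional to $y \mapsto e^{-U(X^\perp+yv)}$. So $X$ is wide along every nonzero $v \in \mathcal V$ by Lemma~\ref{lem:flat}.

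In both cases $S_0 = \mathbf 0 \cx X$ by Jensen's inequality. Suppose that $S_{t-1} \cx X$. The law of $S_{t-1}$ has finite support and is determined by $v_1,\ldots,v_{t-1}$, so the algorithm knows it. When $v_t$ arrives, the algorithm takes the function $p$ of least Euclidean norm that satisfies Proposition~\ref{prop:step}, and outputs $x_t=1$ with probability $p(S_{t-1})$. Then $S_t \cx X$. Finally, $\sigma_*\sqrt{8/3} < 2.23$.
\end{proof}

\section{Optimal covariance over trees}

Let $\mathcal T = (N,E)$ be a finite rooted tree in which each edge $e$ carries a vector $v_e \in \R^n$ with $\|v_e\|_2 \le 1$. For a node $i$, let $P_i$ be the set of edges between the root and $i$, and put $S_i(x) := \sum_{e \in P_i}x_ev_e$.

\begin{theorem}\label{thm:tree}
There is a random $x \in \{-1,1\}^E$ such that $\E[S_i(x)S_i(x)^\top] \preceq I_n$ for all $i \in N$.
\end{theorem}

Fix positive semidefinite $n \times n$ matrices $(A_i)_{i \in N}$. We work in the space $H := \bigoplus_{i \in N}\R^n$. Define $M : \R^n \to H$ by $Mw := (A_i^{1/2}w)_{i \in N}$. Let $D_e$ be the orthogonal projection of $H$ that keeps the blocks $i$ with $e \in P_i$ and erases the others. Set
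\[
b_e := D_eMv_e \quad\text{and}\quad Bx := \sum_{e \in E}x_eb_e, \quad\text{so that}\quad \|Bx\|_2^2 = \sum_{i \in N}S_i(x)^\top A_iS_i(x).
\]
For $F \subseteq E$, let $\Pi_F$ be the orthogonal projection onto $\mathrm{span}\{b_e : e \in F\}$, and let $R(F) := \|\Pi_FM\|_{\HS}^2$. The function $R$ is monotone, and $R(E) \le \|M\|_{\HS}^2 = \sum_i\tr A_i$. We think of $R(F)$ as the budget available for rounding the edges in $F$. Call $p \in F$ a \emph{top edge} of $F$ if no other edge of $F$ lies between $p$ and the root.

\begin{lemma}\label{lem:top}
If $p$ is a top edge of $F$ and $F' \subseteq F$, then $\|(I-\Pi_{F'})b_p\|_2^2 \le R(F)-R(F')$.
\end{lemma}
\begin{proof}
Let $e \in F$. If $e$ equals $p$ or lies below $p$, then $D_pb_e = b_e$. Otherwise $e$ and $p$ have no node below them in common, and $D_pb_e = \mathbf 0$. So the self-adjoint map $D_p$ leaves the ranges of $\Pi_F$ and $\Pi_{F'}$ invariant, and hence commutes with both projections. Since $\Pi_Fb_p = b_p$,
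\[
(I-\Pi_{F'})b_p = (\Pi_F-\Pi_{F'})D_pMv_p = D_p(\Pi_F-\Pi_{F'})Mv_p .
\]
As $\|v_p\|_2 \le 1$, this vector has length at most $\|(\Pi_F-\Pi_{F'})M\|_{\HS}$. Now apply~\eqref{eq:pyth}.
\end{proof}

For $z \in [-1,1]^E$ let $F(z) := \{e : |z_e|<1\}$ be the set of fractional edges. The next proof runs the Gram--Schmidt walk of~\cite{BDGL18} with top edges as pivots, and analyzes it in phases as in~\cite{HSSZ24}.

\begin{lemma}\label{lem:walk}
For every $z \in [-1,1]^E$ there is a random $x \in \{-1,1\}^E$ with $\E[x]=z$ and $\E[\|B(x-z)\|_2^2] \le R(F(z))$.
\end{lemma}
\begin{proof}
We use induction on the size of $F := F(z)$. If $F = \emptyset$, take $x=z$. Otherwise fix a top edge $p$ of $F$. We define a martingale $z^0=z,z^1,\ldots$ in $[-1,1]^E$, and write $F_k := F(z^k)\setminus\{p\}$.

As long as $|z^k_p|<1$, choose $u^k \in \R^E$ supported on $F_k \cup \{p\}$ with $u^k_p=1$ and $Bu^k = (I-\Pi_{F_k})b_p$. Let $z^{k+1} := z^k+\delta_ku^k$ be one of the two endpoints of the segment $(z^k+\R u^k) \cap [-1,1]^E$, chosen so that $\delta_k$ has conditional mean zero. In every step a fractional coordinate reaches $\pm1$, and it then stays there. So $|z^K_p|=1$ at a stopping time $K \le |F|$.

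Put $r_k := R(F)-R(F_k)$. Then $0 \le r_0 \le r_1 \le \dots$, and $\|Bu^k\|_2^2 \le r_k$ by Lemma~\ref{lem:top}. Writing $\E_k$ for the expectation conditioned on the first $k$ steps, we get for $k<K$
\begin{align*}
\E\nolimits_k\big[\|B(z^{k+1}-z)\|_2^2\big] &\le \|B(z^k-z)\|_2^2 + r_k\E\nolimits_k[\delta_k^2],\\
\E\nolimits_k\big[(z^{k+1}_p)^2\,r_{k+1}\big] &\ge (z^k_p)^2\,r_k + r_k\E\nolimits_k[\delta_k^2].
\end{align*}
Thus $\|B(z^k-z)\|_2^2-(z^k_p)^2r_k$ is a supermartingale, and it starts at a nonpositive value. At time $K$ we have $(z^K_p)^2=1$ and $F_K=F(z^K)$. Therefore
\[
\E\big[\|B(z^K-z)\|_2^2\big] \le R(F)-\E[R(F(z^K))].
\]
Now obtain $x$ by applying the induction hypothesis to $z^K$. Since $\E[x \mid z^K]=z^K$, we have $\E[x]=z$ and
\[
\E\big[\|B(x-z)\|_2^2\big] = \E\big[\|B(z^K-z)\|_2^2\big]+\E\big[\|B(x-z^K)\|_2^2\big] \le R(F). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
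Suppose that the statement fails. Then the convex hull of the tuples $(S_i(x)S_i(x)^\top-I_n)_{i \in N}$, $x \in \{-1,1\}^E$, is disjoint from the closed cone of tuples of negative semidefinite matrices. Strict separation gives matrices $A_i \succeq 0$ with
\[
\sum_{i \in N} S_i(x)^\top A_iS_i(x) > \sum_{i \in N}\tr A_i \quad \forall x \in \{-1,1\}^E .
\]
This contradicts Lemma~\ref{lem:walk} for $z=\mathbf 0$.
\end{proof}

As in~\cite{KRR24}, compactness turns the statement about trees into a single online algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
For each finite sequence $s=(v_1,\ldots,v_t)$ in the unit ball we look for a distribution $\mathcal D_s$ on $\{-1,1\}^t$ with two properties:
\begin{enumerate}
\item[(i)] $\E[S_tS_t^\top] \preceq I_n$ under $\mathcal D_s$;
\item[(ii)] the marginal of $\mathcal D_s$ on the first $t-1$ signs is $\mathcal D_{(v_1,\ldots,v_{t-1})}$.
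\end{enumerate}
These are closed conditions on a product of simplices, which is compact by Tychonoff's theorem. Finitely many of the conditions involve only finitely many sequences. Their prefixes form a finite tree, and Theorem~\ref{thm:tree} satisfies these conditions. Hence all conditions can be met simultaneously.

The algorithm draws $x_t$ from $\mathcal D_{(v_1,\ldots,v_t)}$ conditioned on $x_1,\ldots,x_{t-1}$. By (ii), the vector $(x_1,\ldots,x_t)$ then has law $\mathcal D_{(v_1,\ldots,v_t)}$, and (i) applies.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
Part (a) holds because norms are convex. For (b) we repeat the union bound from~\cite{AA26}. Let $Q$ be the orthogonal projection onto the span of $v_1,\ldots,v_T$. The $j$th coordinate of $S_t$ is $\langle S_t,Qe_j\rangle$, and $\|Qe_j\|_2^2=Q_{jj} \le 1$. Theorem~\ref{thm:main} gives $\E[e^{\langle\theta,S_t\rangle}] \le e^{\sigma_*^2\|\theta\|_2^2/2}$ for all $\theta$. So for $\lambda \ge 1$,
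\[
\Pr\big[\|S_t\|_\infty > \sigma_*\sqrt{2\lambda}\big] \le 2\sum_{j:\,Q_{jj}>0}e^{-\lambda/Q_{jj}} \le 2e^{-\lambda}\tr Q \le 2\min(n,T)\,e^{-\lambda}.
\]
Sum over $t \le T$ and use $2\sigma_*^2<3.71$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:design}]
Apply Theorem~\ref{thm:cov} to the vectors $(\sqrt\alpha\,e_t,\sqrt{1-\alpha}\,v_t) \in \R^{T+n}$, and multiply all signs by one uniformly random sign drawn at the start. Let $C$ be the matrix with these columns. Then $C\E[xx^\top]C^\top \preceq I$. Multiplying by $(C^\top C)^{-1}C^\top$ on the left and by its transpose on the right gives $\E[xx^\top] \preceq (C^\top C)^{-1}$, which is the claim.
\end{proof}

For Theorem~\ref{thm:spencer}(a) we first build a density that puts half of its mass on a cube.

\begin{lemma}\label{lem:heat}
There is an even, positive probability density $\mu$ on $\R^n$, with finite first moment and mass at least $\frac12$ on $[-3,3]^n$, such that $-\ln\mu$ has curvature at most $6n$ along every $v \in [-1,1]^n$.
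\end{lemma}
\begin{proof}
Let $\omega(s) := \frac2\pi\cos^2s$ for $|s| \le \frac\pi2$ and $\omega(s):=0$ otherwise. This density has a Lipschitz derivative, and $(\omega')^2/\omega = 4\omega+2\omega''$ on $(-\frac\pi2,\frac\pi2)$. For $h>0$ let $\omega_h$ be the convolution of $\omega$ with $N(0,h)$. By Cauchy--Schwarz, $(\omega_h')^2/\omega_h \le 4\omega_h+2\omega_h''$. Consequently
\begin{equation}\label{eq:omega}
-(\ln\omega_h)'' \le 4+\frac{\omega_h''}{\omega_h} \quad\text{and}\quad 4+\frac{\omega_h''}{\omega_h} \ge 0 .
\end{equation}
Define
\[
\mu_h(y) := \prod_{j=1}^n\omega_h(y_j) \quad\text{and}\quad \mu(y) := \int_0^\infty ne^{-nh}\mu_h(y)\,dh .
\]
Then $\mu$ is the density of $Z+\sqrt h\,G$, where $Z \in [-\frac\pi2,\frac\pi2]^n$, the variable $h$ is exponential with mean $\frac1n$, and $Z,h,G$ are independent. As $\E[\|\sqrt h\,G\|_2^2]=1$ and $\frac\pi2+\sqrt2<3$, Markov's inequality shows that $[-3,3]^n$ has mass at least $\frac12$.

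The derivatives of $\mu_h$ in $y$ up to order two are bounded uniformly in $h$, so we may differentiate twice under the integral. The heat equation $\Delta\mu_h=2\partial_h\mu_h$ and integration by parts in $h$ give
\[
\Delta\mu = 2n\Big(\mu-\prod_{j=1}^n\omega(y_j)\Big) \le 2n\mu .
\]
For $v \in [-1,1]^n$, the two inequalities in~\eqref{eq:omega} imply
\[
\frac{(\partial_v\mu_h)^2}{\mu_h}-\partial_v^2\mu_h = -\mu_h\sum_{j=1}^nv_j^2\,(\ln\omega_h)''(y_j) \le 4n\mu_h+\Delta\mu_h .
\]
We integrate this against $ne^{-nh}\,dh$ and apply Cauchy--Schwarz to the first term. The result is
\[
-\mu\,\partial_v^2\ln\mu = \frac{(\partial_v\mu)^2}{\mu}-\partial_v^2\mu \le 4n\mu+\Delta\mu \le 6n\mu . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spencer}(a)]
Let $p := 2\ln(en)$, so that $\|v\|_p^2 \le e$ on $[-1,1]^n$. Consider the even convex function
\[
W(y) := \frac n{3p}\,\dist_p\big(y,[-3,3]^n\big)^2,
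\]
where $\dist_p$ is the distance in $\ell_p$. Let $y_0$ be a point of the cube nearest to $y$, and bound the distances of $y \pm sv$ by $\|y-y_0 \pm sv\|_p$. Lemma~\ref{lem:lp} then shows that $W$ has curvature at most $\frac n{3p} \cdot 2(p-1)e \le 2n$ along every $v \in [-1,1]^n$.

Let $X$ have density proportional to $\mu e^{-W}$, with $\mu$ from Lemma~\ref{lem:heat}. Then $X$ has mean zero. Since $W$ vanishes on the cube, $\E[e^{W(X)}] = (\int\mu e^{-W})^{-1} \le 2$. The negative logarithm of the density of $10\sqrt n\,X$ has curvature at most $\frac{6n+2n}{100n} < \frac1{11}$ along $[-1,1]^n$. So Theorem~\ref{thm:density} gives an algorithm with $S_t \cx 10\sqrt n\,X$. As $e^W$ is convex and $\dist_p \ge \dist_\infty$,
\[
\E\Big[\exp\Big(\frac{(\|S_t\|_\infty-30\sqrt n)_+^2}{300p}\Big)\Big] \le \E\Big[\exp\Big(W\Big(\frac{S_t}{10\sqrt n}\Big)\Big)\Big] \le 2 .
\]
Markov's inequality and a union bound over $t \le T$ finish the proof.
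\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(a) If $n=1$ and $v_1=1$, then $S_1 \cx \sigma g$ requires $1 \le \E[|\sigma g|] = \sigma\sqrt{2/\pi}$. Next take $v_t=e_t$ for $t \le n$, so that $\|S_n\|_2=\sqrt n$. If $S_n$ is $c$-subgaussian, then averaging over a uniformly random unit vector $w$ gives $\E[\exp(nw_1^2/c^2)] \le 2$. As $n \to \infty$, the variable $\sqrt n\,w_1$ converges in law to $g$. By Fatou's lemma $\E[\exp(g^2/c^2)] \le 2$, that is, $c \ge \sqrt{8/3}$.

(b) Let $Y := \sigma g$, and let $S$ be the conditional expectation of $Y$ given which of the events $Y<-2$, $|Y| \le 2$, $Y>2$ occurs. Then $S \cx Y$, and $S=0$ on the middle event. So for any sign $x$,
\[
\E[|S+x|] \ge \E[\max\{1,|Y|-1\}] = \E[|Y|]+1-\E[\min\{|Y|,2\}] > \E[|Y|],
\]
because $\sigma<\sigma_*$.
\end{proof}

The last proof combines two known ideas. An adaptive adversary gains a factor $\sqrt{\log n}$ by discarding coordinates in phases, in the spirit of Spencer's $\sqrt{n\log n}$ bound~\cite{Spe94}. An oblivious adversary can imitate $\Omega(\log T)$ adaptive rounds by guessing the signs~\cite{KRR24}.

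\begin{proof}[Proof of Theorem~\ref{thm:spencer}(b)]
The columns of a Hadamard matrix of order between $n/2$ and $n$, padded with zeros, force discrepancy $\sqrt{n/2}$ for all signs. It remains to force $\Omega(\sqrt{\log n\log T})$. Let $r := \lfloor\log_3n\rfloor \ge 1$. If $T<4^r$, then $\sqrt{\log n\log T} \lesssim \sqrt n$ and we are done. Otherwise let $m := \lfloor(\log_4T)/r\rfloor \ge 1$ and $k := rm$. Then $\frac12\log_4T \le k \le \log_4T$.

We first describe an adaptive strategy with $r$ phases of $m$ rounds. Initially $3^r$ coordinates are active, and vectors are always zero on the inactive ones. At the start of a phase, split the active coordinates into triples. In each round, play on every triple a unit vector of $\R^3$ that is orthogonal to $(1,1,1)$ and to the displacement of that triple during the current phase. Whatever the signs are, after $m$ rounds the displacement of each triple has length $\sqrt m$ and coordinate sum zero. So one of its coordinates has increased by at least $\sqrt{m/6}$, and only this one stays active. After $r$ phases, the surviving coordinate has increased by at least $r\sqrt{m/6}=\sqrt{rk/6}$.

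The oblivious adversary plays $2^k$ blocks of $k$ rounds, followed by zero vectors. This fits because $k2^k \le 4^k \le T$. In each block he draws fresh uniform signs $y_1,\ldots,y_k$ and runs the above strategy as if they were the player's answers. The $j$th vector of the block depends only on $y_1,\ldots,y_{j-1}$. So, given the past, the player's $j$th sign equals $y_j$ with probability $\frac12$. Hence with probability $1-(1-2^{-k})^{2^k} \ge \frac12$, all guesses in some block are correct. The prefix sum just before or just after that block then has $\ell_\infty$ norm at least $\frac12\sqrt{rk/6} \gtrsim \sqrt{\log n\log T}$.
\end{proof}

\section{Open problems}

The statement we would most like to have, and could not prove, is the following common strengthening of Theorem~\ref{thm:cov} and of the subgaussian bound in Theorem~\ref{thm:main}.

\begin{conjecture}
There is an online algorithm for vectors of length at most one such that $\E[e^{\langle\theta,S_t\rangle}] \le e^{\|\theta\|_2^2/2}$ for all $t$ and $\theta$.
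\end{conjecture}

This would make $\sqrt{8/3}$ the exact subgaussian constant. Theorem~\ref{thm:cov} is the conjecture to second order in $\theta$, and Theorem~\ref{thm:main} gives it with an extra factor $\sigma_*^2<1.86$ in the exponent.

Applied to $d$ coordinates, Theorem~\ref{thm:spencer}(b) shows that prefix discrepancy $O(\sqrt d)$ for $d$-sparse vectors requires $d \gtrsim \log T\log\log T$. By~\cite{AT26}, $d \gtrsim \log T(\log\log T)^{2+\eta}$ is enough. We expect the lower bound to be the truth in every dimension.

\begin{conjecture}
For $d \ge 2$ there is an online algorithm that signs $d$-sparse vectors in $[-1,1]^n$ so that $\max_{t \le T}\|S_t\|_\infty \lesssim \sqrt d+\sqrt{\log d\log T}$ with high probability.
\end{conjecture}

It would also be interesting to obtain Theorems~\ref{thm:main}, \ref{thm:cov} and~\ref{thm:spencer}(a) in polynomial time.

\end{document}
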